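# ASYMPTOTICS OF EREV–ROTH LEARNING IN CONSTANT-SUM GAMES

Claude

*Autonomous unpublished manuscript*

This paper studies the urn model of Erev and Roth for learning in a repeated two-person constant-sum game. The strategies are known to converge to a unique equilibrium when it is pure or the game is $2\times2$. We prove that they converge almost surely in games of every size, provided that the payoff matrix lies outside an algebraic hypersurface. For a generic game whose equilibrium is not pure, the error after $n$ rounds has exact order $(\log n)^{-1/2}$. Some exceptional set is necessary: in rock–paper–scissors the players cycle forever with positive probability.

## 1. Introduction.

People who play a game repeatedly often know neither the payoff table nor the moves of the opponent. They can still favor the actions that have paid well. Roth and Erev (1995) and Erev and Roth (1998) described this behavior by an urn model, and the second paper compared it with experiments on games having a unique mixed equilibrium. The model has become a standard description of reinforcement learning in games. A basic question is whether players who follow it learn to play minimax.

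The model is as follows. Let $A=(a_{ij})$ be a $K\times L$ matrix with entries in $(0,1)$, and let $\mu_{ij}$ be a probability law on $[0,1]$ with mean $a_{ij}$. The two players own urns with initial compositions $X_0\in(0,\infty)^K$ and $Y_0\in(0,\infty)^L$. After $n$ rounds their mixed strategies are
$$x_n=X_n/\mathbf 1^\top X_n,\qquad y_n=Y_n/\mathbf 1^\top Y_n,$$
where $\mathbf 1$ is a vector of ones. In the next round they independently draw actions $i$ and $j$ from $x_n$ and $y_n$. A reward $R$ is drawn from $\mu_{ij}$, and
$$X_{n+1}=X_n+Re_i,\qquad Y_{n+1}=Y_n+(1-R)e_j .$$
Every constant-sum game with positive payoffs takes this form after a change of units. Let $v$ be the value of the game and $(p,q)$ an equilibrium, so that
$$x^\top Aq\le v\le p^\top Ay\qquad\text{for all mixed strategies }x,y.\tag{1.1}$$

Beggs (2005) proved that the average payoff converges to $v$. For games with a unique equilibrium he also proved that
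$$(x_n,y_n)\to(p,q)\qquad\text{almost surely}\tag{1.2}$$
if the equilibrium is pure or the game is $2\times2$. Laslier, Topol and Walliser (2001) and Hopkins and Posch (2005) examined which points can be limits in general games. Posch (1997) showed that a differently normalized rule can cycle even in $2\times2$ games. To our knowledge, (1.2) has remained open for mixed equilibria of larger games.

The difficulty is that the natural Lyapunov function is not strict. It stays constant on every orbit of the mean differential equation along which the players use only equilibrium actions and earn exactly their equilibrium payoffs. In a $2\times2$ game such an orbit is easily seen to be a rest point. In larger games it need not be.

We treat the two urns as one randomized urn. Put $Z_n=(X_n,Y_n)$, $T_n=\mathbf 1^\top Z_n=T_0+n$ and $z_n=Z_n/T_n$. Then $z_n$ belongs to the set $\Delta$ of vectors $z=(Sx,(1-S)y)$, where $x,y$ are mixed strategies and $0<S<1$. If $\mathcal F_n$ is the history of the first $n$ rounds, then
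$$E(Z_{n+1}\mid\mathcal F_n)=\bigl(I+T_n^{-1}H(z_n)\bigr)Z_n,\tag{1.3}$$
where $H(z)$ is diagonal, with entries $H_a(z)$ given by
$$\frac{(Ay)_i}{S}\quad(i\le K),\qquad \frac{1-(A^\top x)_j}{1-S}\quad(j\le L).$$
Bai and Hu (2005) studied urns with such random generating matrices by expanding the composition as a sum of martingale differences multiplied by matrix products. [See Desmarais (2026) for a recent use of such expansions.] Their theorems assume that the generating matrices converge to an irreducible limit. Here convergence is the question, and the limit is diagonal. We start from their representation (1.3), and we use their expansion to bound the speed of learning.

The results of this paper are the following.

(i) For every $K$ and $L$, (1.2) holds for all $A$ outside the zero set of a nonzero polynomial, whatever the initial urns and the reward laws (Corollary 3.1).

(ii) For generic $A$ with an equilibrium that is not pure, $|x_n-p|+|y_n-q|$ is almost surely of exact order $(\log n)^{-1/2}$ (Theorem 4.1).

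(iii) Uniqueness of the equilibrium does not imply (1.2), which fails in rock–paper–scissors (Theorem 5.1).

We do not compute the polynomial in (i), nor do we classify the exceptional games.

Section 2 reduces (1.2) to the absence of constant-payoff orbits. That step uses an entropy function of the kind familiar from Hofbauer and Sigmund (1998) and Beggs (2005). Section 3 contains the main new argument, a dimension count which excludes these orbits in generic games. Section 4 gives the rate, and Section 5 treats rock–paper–scissors and the adjusted replicator equation. Throughout, $|\cdot|$ is the Euclidean norm, and $c,C$ are positive constants which may change from line to line.

## 2. Strong consistency of $x_n$ and $y_n$.

We use two assumptions on $A$.

**ASSUMPTION 2.1.** There is an equilibrium $(p,q)$ whose supports $\mathcal I,\mathcal J$ have the same size $k$, the submatrix $A_{\mathcal I\mathcal J}$ is invertible, and
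$$(Aq)_i<v\quad(i\notin\mathcal I),\qquad (A^\top p)_j>v\quad(j\notin\mathcal J).$$

The equilibrium is then unique. We identify vectors supported on $\mathcal I$ or $\mathcal J$ with vectors in $\mathbb R^k$, and put
$$B=A_{\mathcal I\mathcal J}-v\mathbf 1\mathbf 1^\top,\qquad z^*=(vp,(1-v)q).$$
Since $A_{\mathcal I\mathcal J}$ is invertible, the kernels of $B$ and $B^\top$ are spanned by $q$ and $p$, respectively. Consider the system
$$\dot\xi_i=\xi_i(B\eta)_i,\qquad \dot\eta_j=-\eta_j(B^\top\xi)_j,\qquad i,j=1,\dots,k.\tag{2.1}$$

**ASSUMPTION 2.2.** Every solution of (2.1) with positive coordinates that satisfies $\mathbf 1^\top\xi\equiv v$ and $\mathbf 1^\top\eta\equiv1-v$ on a time interval is constant.

**REMARK 2.1.** Assumption 2.2 is automatic when $k\le2$. For $k=2$, the derivative $\xi^\top B\eta$ of $\mathbf 1^\top\xi$ is a nonzero multiple of $(\xi_1-vp_1)(\eta_1-(1-v)q_1)$. By analyticity one factor vanishes identically, and then (2.1) forces the other to vanish.

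Let $Q_{n+1}=Z_{n+1}-E(Z_{n+1}\mid\mathcal F_n)$ and $f(z)=(H(z)-I)z$. The $Q_n$ are bounded martingale differences, and (1.3) gives
$$z_{n+1}=z_n+T_{n+1}^{-1}\bigl(f(z_n)+Q_{n+1}\bigr).\tag{2.2}$$
In the coordinates $(x,y,S)$, the equation $\dot z=f(z)$ reads
$$\dot x_i=x_i\frac{(Ay)_i-x^\top Ay}{S},\qquad \dot y_j=y_j\frac{x^\top Ay-(A^\top x)_j}{1-S},\qquad \dot S=x^\top Ay-S.\tag{2.3}$$
It defines a semiflow $\Phi_t$ on $\Delta$. Put
$$t_n=\sum_{i=1}^nT_i^{-1}=\log n+O(1),\qquad \varepsilon_n=\frac1n+\sup_{l>n}\Bigl|\sum_{i=n+1}^lQ_i/T_i\Bigr|.$$
We first record a standard estimate [see Benaïm (1999)].

**LEMMA 2.1.** *We have $E(\varepsilon_n^2\mid\mathcal F_n)\le C/n$, and $\varepsilon_n=O(n^{-1/3})$ a.s. For every compact $\mathcal K\subset\Delta$ and $h>0$ there is a constant $C$ such that, if $z_n\in\mathcal K$, then*
$$|z_l-\Phi_{t_l-t_n}(z_n)|\le C\varepsilon_n\qquad\text{whenever }0\le t_l-t_n\le h.\tag{2.4}$$

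**PROOF.** The first bound is Doob's inequality. The second follows from the Borel–Cantelli lemma along $n=2^j$, since $\varepsilon_l\le2\varepsilon_n$ for $l\ge n$.

The orbits from $\mathcal K$ up to time $h$ fill a compact set, and $f$ is bounded and Lipschitz on a $\delta$-neighborhood of it. Summing (2.2) and applying Gronwall's inequality gives (2.4) up to and including the first $l$ at which its left-hand side exceeds $\delta$. If $C\varepsilon_n<\delta$, there is no such $l$. Otherwise (2.4) is trivial after enlarging $C$. $\square$

For a fixed $h>0$, let $n_m=\min\{n:t_n\ge mh\}$ and $\zeta_m=z_{n_m}$. Then $n_m\asymp e^{mh}$, and
$$|\zeta_{m+1}-\Phi_h(\zeta_m)|\le C\varepsilon_{n_m}\qquad\text{if }\zeta_m\in\mathcal K.\tag{2.5}$$

**THEOREM 2.1.** *Under Assumptions 2.1 and 2.2, $z_n\to z^*$ a.s. In particular, (1.2) holds.*

**PROOF.** Define
$$\Lambda(z)=\sum_{a:\,z_a^*>0}z_a^*\log\frac{z_a^*}{z_a}\ge0,\qquad \Gamma(z)=\sum_az_a^*H_a(z)-1 .$$
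Along (2.3) we have $\dot\Lambda=-\Gamma$. Direct calculation gives
$$\Gamma(z)=\frac{(S-v)^2}{S(1-S)}+\frac{v\,(p^\top Ay-v)}{S}+\frac{(1-v)(v-x^\top Aq)}{1-S},\tag{2.6}$$
and all three terms are nonnegative by (1.1).

Let $d_{n,a}=(Z_{n+1,a}-Z_{n,a})/Z_{n,a}$. The increments of $Z_{n,a}$ lie in $[0,1]$, so
$$\sum_nd_{n,a}^2\le\Bigl(1+\frac1{Z_{0,a}}\Bigr)\sum_n\Bigl(\frac1{Z_{n,a}}-\frac1{Z_{n+1,a}}\Bigr)\le C.\tag{2.7}$$
By (1.3), $E(d_{n,a}\mid\mathcal F_n)=H_a(z_n)/T_n$. The inequalities $d-d^2\le\log(1+d)\le d$ for $d\ge0$ now yield
$$E(\Lambda(z_{n+1})\mid\mathcal F_n)\le\Lambda(z_n)-\frac{\Gamma(z_n)}{T_n}+\sum_aE(d_{n,a}^2\mid\mathcal F_n).$$
The last terms are a.s. summable by (2.7). Hence $\Lambda(z_n)$ converges a.s. to a finite limit $\Lambda_\infty$, by the almost supermartingale theorem of Robbins and Siegmund (1971). In particular, the coordinates of $z_n$ in the support of $z^*$ stay away from zero, and $z_n$ stays in a compact subset of $\Delta$.

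Let $z$ be a limit point of $(z_n)$. By Lemma 2.1, every $\Phi_t(z)$ with $t\ge0$ is also a limit point. Thus $\Lambda(\Phi_t(z))\equiv\Lambda_\infty$, and so $\Gamma(\Phi_t(z))\equiv0$. By (2.6) and Assumption 2.1, this orbit has $S\equiv v$ and has the same support as $z^*$. Write it as $(\xi,\eta)$. The equation $\dot z=f(z)$ then becomes (2.1), with both right-hand sides divided by $v(1-v)$. By Assumption 2.2 the orbit is constant. Therefore $B\eta=0$ and $B^\top\xi=0$, which means that $z=z^*$. $\square$

## 3. Genericity of the assumptions.

Assumption 2.2 asks that a certain function be nonconstant on every nontrivial orbit. Saari's conjecture in celestial mechanics is a problem of the same type. Moeckel (2005) treated its planar three-body case through the polynomial equations obtained by repeated differentiation, and Schmah and Stoica (2007) proved a version for generic smooth vector fields. We also differentiate repeatedly. However, we fix the initial point and regard the matrix as the unknown. The equations are then homogeneous, so the dimension of their solution set can be bounded by solving them on a single linear subspace.

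Let $k\ge2$, and for the moment let $B$ be an arbitrary complex $k\times k$ matrix. Let $\mathcal S$ be the set of $z=(\xi,\eta)\in(0,\infty)^{2k}$ with coordinate sum 1. Along (2.1),
$$\frac d{dt}\mathbf 1^\top\xi=\xi^\top B\eta=-\frac d{dt}\mathbf 1^\top\eta .$$
Let $P_m(B,z)$ be the $m$th derivative of $\xi^\top B\eta$ at time 0, for the solution starting from $z$. It is a real polynomial in $(B,z)$, homogeneous of degree $m+1$ in $B$. Hence
$$\mathcal C_z=\{B\in\mathbb C^{k\times k}:P_m(B,z)=0\text{ for all }m\ge0\}$$
is an algebraic cone. It consists of the matrices for which $\mathbf 1^\top\xi$ is constant on the local holomorphic solution from $z$.

**LEMMA 3.1.** *If the coordinates of $z\in\mathcal S$ are not all equal, then $\dim_{\mathbb C}\mathcal C_z\le k^2-2k+2$.*

**PROOF.** Write $z=(\xi^0,\eta^0)$. After relabeling rows and columns, we may assume that $\delta:=\xi_1^0-\eta_1^0\ne0$. Let $\mathcal L$ be the space of matrices whose only possibly nonzero entries are
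$$b_i=B_{i1}\quad(i\ge2),\qquad c_j=B_{1j}\quad(j\ge2).$$
It has dimension $2k-2$. An algebraic cone in $\mathbb C^N$ that meets a $d$-dimensional linear subspace only at the origin has dimension at most $N-d$ [Hartshorne (1977), Theorem I.7.2]. So it suffices to prove that $\mathcal C_z\cap\mathcal L=\{0\}$.

Let $B\in\mathcal C_z\cap\mathcal L$, and put $\tau=\int_0^t\eta_1$ and $\sigma=\int_0^t\xi_1$. Each of these is a holomorphic coordinate near $t=0$. By (2.1),
$$\xi_i=\xi_i^0e^{b_i\tau}\quad(i\ge2),\qquad \eta_j=\eta_j^0e^{-c_j\sigma}\quad(j\ge2),$$
and both $\eta_1+\sum_{i\ge2}\xi_i$ and $\xi_1+\sum_{j\ge2}\eta_j$ are constant. Consequently $\eta_1=F(\tau)$ and $\xi_1=G(\sigma)$, where
$$F(\tau)=f_0-\sum_{i:\,b_i\ne0}\xi_i^0e^{b_i\tau},\qquad G(\sigma)=g_0-\sum_{j:\,c_j\ne0}\eta_j^0e^{-c_j\sigma}.$$
The constants $f_0,g_0$ are real, with $f_0\ge\eta_1^0>0$ and $g_0\ge\xi_1^0>\delta$.

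Since $\mathbf 1^\top\xi$ is also constant, $\xi_1-\eta_1\equiv\delta$. Thus, near $t=0$,
$$G(\sigma)=F(\tau)+\delta,\qquad \frac d{d\sigma}=\mathcal D:=\frac{F(\tau)}{F(\tau)+\delta}\,\frac d{d\tau}.$$
Let $\chi(\lambda)=\prod_{j:\,c_j\ne0}(\lambda+c_j)$, an empty product being 1. Then $\chi(0)\ne0$, and $\chi(d/d\sigma)$ annihilates $G-g_0$. Hence
$$\chi(\mathcal D)(F+\delta-g_0)=0\tag{3.1}$$
near $\tau=0$. The left-hand side is meromorphic in $\tau$ on all of $\mathbb C$, so it vanishes identically.

Suppose that $F(\tau_0)=0$. Because $\delta\ne0$, the coefficient of $\mathcal D$ is holomorphic at $\tau_0$ and vanishes there. Evaluating (3.1) at $\tau_0$ gives $\chi(0)(\delta-g_0)=0$, which is false.

So the entire function $F$ has no zeros. As it is of exponential type, it has the form $e^{\alpha+\alpha'\tau}$. Exponentials with distinct exponents are linearly independent, $f_0>0$, and the positive coefficients $\xi_i^0$ cannot cancel one another. It follows that all $b_i$ vanish. Then $F$ is constant, hence so is $G$, and in the same way all $c_j$ vanish. $\square$

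We shall use the following facts on semialgebraic sets [Bochnak, Coste and Roy (1998), Chapters 2 and 9].

(a) A set defined from polynomial inequalities by a first-order formula is semialgebraic.

(b) A semialgebraic set has the same dimension as its Zariski closure. In particular, a Lebesgue-null semialgebraic set lies in the zero set of a nonzero polynomial.

(c) For a semialgebraic map, the points whose fiber has dimension $d\ge0$ form a semialgebraic set $V$. If $V$ is nonempty, its preimage has dimension $d+\dim V$.

**THEOREM 3.1.** *For every $K$ and $L$ there is a nonzero polynomial $\Psi$ in $KL$ variables such that Assumptions 2.1 and 2.2 hold whenever $\Psi(A)\ne0$.*

**PROOF.** By Hilbert's basis theorem, finitely many of the equations $P_m=0$ imply all the others. Assumption 2.2 says that $z^*$ is the only $z\in\mathcal S$ with $\mathbf 1^\top\xi=v$ that satisfies them. By (a), the matrices violating one of the two assumptions form a semialgebraic set. By (b), it suffices to show that this set is null.

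Strict complementarity in linear programming provides, for every $A$, an equilibrium satisfying the strict inequalities of Assumption 2.1. If $|\mathcal I|>|\mathcal J|$, then $A_{\mathcal I\mathcal J}q=v\mathbf 1$ shows that the matrix $(A_{\mathcal I\mathcal J}\ \ \mathbf 1)$ does not have full rank. This happens only on a null set. The case $|\mathcal I|<|\mathcal J|$ is symmetric, and almost every $A$ has all its square submatrices invertible. So Assumption 2.1 holds almost everywhere.

Assumption 2.2 depends only on $A_{\mathcal I\mathcal J}$, and there are finitely many possible supports. We may therefore take $A$ to be $k\times k$, with $k\ge2$ and full supports. Consider the semialgebraic set
$$\mathcal Z=\bigl\{(A,z)\in\mathbb R^{k\times k}\times\mathcal S:\ A-(\mathbf 1^\top\xi)\mathbf 1\mathbf 1^\top\in\mathcal C_z\bigr\}.$$
Its fiber over $z$ is a translate of the set of real points of $\mathcal C_z$. By Lemma 3.1, this fiber has dimension at most $k^2-2k+2$, except at one point $z$, where it has dimension at most $k^2$. Since $\dim\mathcal S=2k-1$, (c) gives
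$$\dim\mathcal Z\le k^2+1.$$
Applying (c) to the other projection shows that the fiber $\mathcal Z_A$ over $A$ has dimension at most one for almost every $A$.

Moreover, $p$ is proportional to $(A^\top)^{-1}\mathbf 1$. For each nonzero integer vector $l$, the rational function $l^\top(A^\top)^{-1}\mathbf 1$ is not identically zero. So $p_1,\dots,p_k$ are linearly independent over $\mathbb Q$ for almost every $A$.

Let $A$ have both properties, and suppose that a nonconstant solution violates Assumption 2.2. It is an analytic arc in $\mathcal Z_A$. By (b), the functions $\xi_i(t),\eta_j(t)$ generate a field of transcendence degree one over $\mathbb C$. This is the function field of a compact Riemann surface, and by (2.1), $d/dt$ is a nonzero derivation of it.

Consider the meromorphic differential $\sum_ip_i\,d\xi_i/\xi_i$. Its value on this derivation is
$$\sum_ip_i\dot\xi_i/\xi_i=p^\top B\eta=0.$$
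The differentials form a one-dimensional space over the field, so this differential is zero. Its residue at any point of the surface is $\sum_ip_i\operatorname{ord}(\xi_i)$. By the independence of the $p_i$, no $\xi_i$ has a zero or a pole. Thus $\xi$ is constant. Then $B\eta\equiv0$, so $\eta\equiv(1-v)q$ is constant as well. This is a contradiction. $\square$

Theorems 2.1 and 3.1 together give our main result.

**COROLLARY 3.1.** *If $\Psi(A)\ne0$, then the game has a unique equilibrium $(p,q)$, and $(x_n,y_n)\to(p,q)$ a.s. for all positive initial compositions and all reward laws with means $a_{ij}$. In particular, this holds on an open dense set of games of full Lebesgue measure.*

By the strong law for martingales, the empirical frequencies of the actions also converge to $p$ and $q$.

## 4. Convergence rate of $x_n$ and $y_n$.

In this section Assumptions 2.1 and 2.2 are in force. If $z_a^*=0$, then $H_a(z^*)<1$. By (2.7), the martingale with differences $d_{n,a}-H_a(z_n)/T_n$ converges. Hence
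$$\log Z_{n,a}\le\log Z_{0,a}+\sum_{i<n}d_{i,a}=(H_a(z^*)+o(1))\log n .$$
So there is a $\gamma\in(0,1/3]$ such that
$$z_{n,a}=O(n^{-\gamma})\quad\text{a.s. whenever }z_a^*=0.\tag{4.1}$$
A pure equilibrium is therefore learned at a polynomial rate. A mixed one is learned much more slowly.

**ASSUMPTION 4.1.** We have $k\ge2$, and the matrix
$$\widetilde B=(v(1-v))^{-1/2}\operatorname{diag}(p)^{1/2}\,B\,\operatorname{diag}(q)^{1/2}$$
has distinct singular values $0,\sigma_1,\dots,\sigma_{k-1}$.

**REMARK 4.1.** Distinctness is generic. The discriminant of the characteristic polynomial of $\operatorname{diag}(p)B\operatorname{diag}(q)B^\top$ is a rational function of $A_{\mathcal I\mathcal J}$. It is nonzero at $\frac12\mathbf 1\mathbf 1^\top+B$ when $B$ is symmetric, $B\mathbf 1=0$, and the other eigenvalues of $B$ are small, positive and distinct. We may thus choose $\Psi$ so that Assumption 4.1 holds whenever $\Psi(A)\ne0$ and $k\ge2$.

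Let $\Delta_*$ be the invariant face of $\Delta$ on which the coordinates outside the support of $z^*$ vanish. On $\Delta_*$ we use the coordinates $w=(x-p,y-q)$ and $s=S-v$. Near $z^*$, (2.3) becomes
$$\dot w=Mw+O\bigl(|w|(|w|+|s|)\bigr),\qquad \dot s=u-s,\qquad u=(x-p)^\top B(y-q).\tag{4.2}$$
To describe the matrix $M$, put
$$\tilde x=v^{1/2}\operatorname{diag}(p)^{-1/2}(x-p),\qquad \tilde y=(1-v)^{1/2}\operatorname{diag}(q)^{-1/2}(y-q).$$
These vectors are orthogonal to the kernels of $\widetilde B^\top$ and $\widetilde B$, respectively. The equation $\dot w=Mw$ reads $\dot{\tilde x}=\widetilde B\tilde y$, $\dot{\tilde y}=-\widetilde B^\top\tilde x$, and $u=\tilde x^\top\widetilde B\tilde y$. By the singular value decomposition, it consists of $k-1$ planar rotations with frequencies $\sigma_l$. Along such a linear motion,
$$u(t)=\tfrac12\sum_{l=1}^{k-1}\sigma_lr_l^2\sin(2\sigma_lt+\phi_l),\qquad \sum_lr_l^2\asymp|w(0)|^2.\tag{4.3}$$

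We first exclude polynomially fast convergence. The proof applies an expansion of the type used by Bai and Hu (2005) to the distance from an invariant manifold. The use of such a distance goes back to Pemantle (1990) and Brandière and Duflo (1996).

**LEMMA 4.1.** *If $k\ge2$, then almost surely $n^\kappa|z_n-z^*|\to\infty$ for every $\kappa>0$.*

**PROOF.** Regard $f$ as a smooth vector field near $z^*$ in the affine hull of $\Delta$. The eigenvalues of $Df(z^*)$ are the $\pm\mathrm i\sigma_l$, the number $-1$, and the negative numbers $H_a(z^*)-1$ for $z_a^*=0$. Let $E^c$ be the center subspace, which consists of the $w$-directions, and let $E^s$ be the stable subspace.

There is a smooth, locally invariant manifold through $z^*$ tangent to $E^s$ [Kelley (1967)]. Write it as $\{g=0\}$, where $g$ takes values in $E^c$ and $Dg(z^*)$ is the projection along $E^s$. Since $Dg\,f$ vanishes on this manifold,
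$$Dg(z)f(z)=M(z)g(z)$$
for a continuous matrix function $M(z)$ with $M(z^*)=M$. In this proof we give $E^c$ an inner product for which $M$ is skew-symmetric.

At the state $z^*$, the $x$-component of $Dg(z^*)Q_{n+1}$ is $R(e_i-p)/v$. This is nonzero with positive probability, because $k\ge2$. By continuity, there is a compact neighborhood $U$ of $z^*$ such that
$$E\bigl(|Dg(z_n)Q_{n+1}|^2\mid\mathcal F_n\bigr)\ge c\qquad\text{if }z_n\in U,\tag{4.4}$$
and such that the symmetric part of $M(z)$ has norm at most $1/4$ on $U$.

Fix a large $n$ with $z_n\in U$, and let $\nu$ be the first later time of exit from $U$. Put $G_l=g(z_l)$. For $n\le l<\nu$, (2.2) and Taylor's formula give
$$G_{l+1}=\Bigl(I+\frac{M(z_l)}{T_{l+1}}\Bigr)G_l+\frac{Dg(z_l)Q_{l+1}}{T_{l+1}}+O(l^{-2}).$$
Let $\Pi_n=I$ and $\Pi_{l+1}=(I+M(z_l)/T_{l+1})\Pi_l$. Then $\Pi_{l+1}$ is $\mathcal F_l$-measurable, and $\|\Pi_l^{\pm1}\|\le C(l/n)^{1/4}$ for $n\le l\le\nu$. For these $l$,
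$$\Pi_l^{-1}G_l=G_n+N_l+O(1/n),\qquad N_l=\sum_{i=n}^{(l\wedge\nu)-1}\frac{\Pi_{i+1}^{-1}Dg(z_i)Q_{i+1}}{T_{i+1}}.\tag{4.5}$$
The martingale $N_l$ has quadratic variation at most $C/n$. It therefore converges, and Burkholder's inequality gives $E(|N_\infty|^4\mid\mathcal F_n)\le C/n^2$.

Let $\Omega$ be the event that $\liminf_l l^\kappa|z_l-z^*|<\infty$ for some $\kappa>0$. Since $z_l\to z^*$, we have $\|\Pi_l^{-1}\|=l^{o(1)}$ on $\{\nu=\infty\}$. Also $|G_l|\le C|z_l-z^*|$. Hence (4.5) gives
$$|G_n+N_\infty|\le C/n\qquad\text{on }\Omega\cap\{\nu=\infty\}.\tag{4.6}$$

Put $\pi_n=P(\Omega,\nu=\infty\mid\mathcal F_n)$, and suppose that $\pi_n\ge1/2$. Then (4.6) and Markov's inequality give $|G_n|\le Cn^{-1/2}$. Applying (4.4) to the terms $n\le i<2n$ gives $E(|N_\infty|^2\mid\mathcal F_n)\ge c/n$. As $N_\infty$ is centered, (4.6) and the Cauchy–Schwarz inequality yield
$$\frac cn\le E\bigl(|G_n+N_\infty|^2\mid\mathcal F_n\bigr)\le\frac C{n^2}+\frac{C\sqrt{1-\pi_n}}{n}.$$
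So in every case $\pi_n\le1-c'$ for large $n$, with a constant $c'>0$.

By Lévy's zero–one law, each event $\Omega\cap\{z_l\in U\text{ for all }l\ge m\}$ is null. Theorem 2.1 now gives $P(\Omega)=0$. $\square$

**THEOREM 4.1.** *Under Assumptions 2.1, 2.2 and 4.1, there are constants $0<c<C$, depending only on $A$, such that almost surely*
$$\frac c{\sqrt{\log n}}\le|x_n-p|+|y_n-q|\le\frac C{\sqrt{\log n}}\qquad\text{for all large }n.$$

**PROOF.** Take $h=1$ in (2.5). Let $\bar\zeta_m\in\Delta_*$ be obtained from $\zeta_m$ by deleting the coordinates outside the support of $z^*$ and renormalizing. By (4.1) and Lemma 2.1, almost surely
$$|\bar\zeta_m-\zeta_m|+|\bar\zeta_{m+1}-\Phi_1(\bar\zeta_m)|=O(e^{-\gamma m}).\tag{4.7}$$
The constants in the terms $O(e^{-\gamma m})$ may be random, whereas $c$ and $C$ depend only on $A$.

*Upper bound.* Consider the orbit from a point $(w_0,s_0)\in\Delta_*$ near $z^*$. Let $\hat s$ solve $\dot{\hat s}=\hat u-\hat s$ with $\hat s(0)=s_0$, where $\hat u$ is the function (4.3) for the linear motion from $w_0$.

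The linear map $(s_0,\hat u)\mapsto\hat s\in L^2[0,1]$ is injective, and $\hat u$ lies in the finite-dimensional space spanned by the functions $\sin2\sigma_lt$ and $\cos2\sigma_lt$. These are linearly independent by Assumption 4.1. Hence
$$\|\hat s\|_{L^2[0,1]}\ge c(|s_0|+|w_0|^2).$$
By (4.2), $s-\hat s=O(|w_0|^2(|w_0|+|s_0|))$ on $[0,1]$. So $s$ satisfies the same lower bound with a smaller $c$. Since $\Gamma\ge4s^2$, and $\Lambda\asymp|w|^2+s^2$ on $\Delta_*$ near $z^*$, we obtain
$$\Lambda(\Phi_1(z))\le\Lambda(z)-c\Lambda(z)^2$$
for all $z\in\Delta_*$ near $z^*$.

Put $\lambda_m=\Lambda(\bar\zeta_m)+e^{-\gamma m/2}$. By (4.7), $\lambda_{m+1}\le\lambda_m-c\lambda_m^2$ for large $m$. Then $1/\lambda_{m+1}\ge1/\lambda_m+c$, and so $|\bar\zeta_m-z^*|\le Cm^{-1/2}$ eventually.

*Lower bound.* Let
$$V(x,y)=v\sum_{i\in\mathcal I}p_i\log\frac{p_i}{x_i}+(1-v)\sum_{j\in\mathcal J}q_j\log\frac{q_j}{y_j}.\tag{4.8}$$
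On $\Delta_*$ near $z^*$ we have $V\asymp|w|^2$, $|u|\le CV$ and $\dot V=-us/(S(1-S))$. Let $V_m$ and $s_m$ be the values of $V$ and $s$ at $\bar\zeta_m$. By (4.2) and (4.7),
$$\begin{aligned}V_{m+1}&\ge V_m-CV_m(V_m+|s_m|)-O(e^{-\gamma m}),\\ |s_{m+1}|&\le e^{-1}|s_m|+CV_m+O(e^{-\gamma m}).\end{aligned}\tag{4.9}$$
Put $\rho_m=V_m+e^{-\gamma m/2}$. For large $m$, the first line gives $\rho_{m+1}\ge\rho_m/2$. The second then gives
$$\frac{|s_{m+1}|}{\rho_{m+1}}\le\frac2e\,\frac{|s_m|}{\rho_m}+C.$$
Thus $|s_m|\le C\rho_m$ eventually, and hence $|\zeta_m-z^*|^2\le C\rho_m$ eventually.

Lemma 4.1 now implies that $V_m\ge e^{-\gamma m/4}$ for large $m$. The first line of (4.9) therefore reduces to $V_{m+1}\ge V_m-CV_m^2$. It follows that $1/V_{m+1}\le1/V_m+2C$ for large $m$, so $V_m\ge c/m$ eventually.

Finally, $|\dot w|\le C|w|$ near $z^*$, so $|w|$ changes by a bounded factor in unit time. By (2.4) and (4.7), both bounds extend to all $n\in[n_m,n_{m+1}]$, for which $\log n=m+O(1)$. $\square$

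## 5. Applications.

### 5.1. Rock–paper–scissors.

Let $0<\beta<1/2$ and
$$A=\tfrac12\mathbf 1\mathbf 1^\top+B,\qquad B=\beta\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix}.$$
Assumption 2.1 holds with $v=1/2$ and $p=q=\frac13\mathbf 1$. The surface $\mathcal M=\{x=y,\ S=1/2\}$ is invariant under (2.3), and on it
$$\dot x_i=2x_i(Bx)_i,\qquad \Lambda=-\tfrac13\log(27x_1x_2x_3).$$
The product $x_1x_2x_3$ is conserved, and its level curves with values in $(0,1/27)$ are periodic orbits. So Assumption 2.2 fails. We show that these orbits can capture the urn process.

**THEOREM 5.1.** *In this game, for all positive initial compositions, the following event has positive probability: $x_n-y_n\to0$, and the set of limit points of $(x_n)$ is a closed curve $x_1x_2x_3=\text{const}\in(0,1/27)$.*

**PROOF.** We first show that small cycles attract in the directions transverse to $\mathcal M$. Let $\theta$ be the orthogonal projection of the vector $(\frac12\log(x_i/y_i))_i$ on the plane $\mathbf 1^\perp$, and let $s=S-1/2$. Then
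$$\dot\theta=\frac{By}{1+2s}-\frac{Bx}{1-2s},\qquad \dot s=(x-y)^\top By-s.$$
To first order in $\theta$ we have $x-y=2\Sigma(x)\theta$, where $\Sigma(x)=\operatorname{diag}(x)-xx^\top$. The transverse linearization along a cycle $x(t)$ is therefore
$$\dot\theta=-2B\Sigma(x)\theta-4sBx,\qquad \dot s=\theta\cdot\dot x-s.\tag{5.1}$$

Identify $\mathbf 1^\perp$ isometrically with $\mathbb C$ so that $\frac23B$ is multiplication by $\mathrm i\omega$, where $\omega=2\beta/\sqrt3$. For small $r>0$, the cycle with $x(0)-p=r$ has period $\ell=2\pi/\omega+O(r)$, and
$$x(t)-p=re^{\mathrm i\omega t}+O(r^2)\qquad(0\le t\le\ell).$$
Let $\varrho$ be the cyclic permutation of coordinates that acts on the plane as $e^{2\pi\mathrm i/3}$. It commutes with $B$ and preserves the cycle, so $x(t+\ell/3)=\varrho x(t)$.

Let $\mathcal P$ be the solution operator of (5.1) over $[0,\ell/3]$, followed by the map $(\theta,s)\mapsto(\varrho^{-1}\theta,s)$. The monodromy over a full period is $\mathcal P^3$. Up to an error $O(r)$, $\mathcal P$ rotates $\theta$ by $-4\pi/3$ and multiplies $s$ by $e^{-\ell/3}$. Its eigenvalues are thus a nonreal pair $\lambda,\bar\lambda$ and a real number $e^{\mu\ell/3}$ with $\mu=-1+O(r)$.

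Since $B$ is skew-symmetric and $\Sigma$ is symmetric, $\operatorname{tr}(B\Sigma)=0$. Liouville's formula gives $\det\mathcal P=e^{-\ell/3}$, that is,
$$|\lambda|^2=e^{-(1+\mu)\ell/3}.\tag{5.2}$$

Take the solution of (5.1) belonging to the real eigenvalue, with $s(0)=1$. For small $r$ it has $s>0$, and $\psi=\theta/s$ is $\ell$-periodic and of size $O(r)$. On $[0,\ell]$,
$$\dot\psi=(1-\mathrm i\omega)\psi-6\mathrm i\omega re^{\mathrm i\omega t}+O(r^2).$$
By periodicity,
$$\psi(t)=\frac{6\mathrm i\omega}{1-2\mathrm i\omega}\,re^{\mathrm i\omega t}+O(r^2).$$
Averaging the identity $\dot s/s=\psi\cdot\dot x-1$ over a period gives
$$1+\mu=\frac{6\omega^2r^2}{1+4\omega^2}+O(r^3).$$
Hence $-1<\mu<0$ for small $r>0$. By (5.2), all eigenvalues of $\mathcal P$ then lie inside the unit circle.

Choose small numbers $0<\Lambda_1<\Lambda_2$, and let $\mathcal A=\{z\in\mathcal M:\Lambda_1\le\Lambda(z)\le\Lambda_2\}$. Put $d(z)=|\theta|+|s|$. By compactness, there is an $h>0$ such that the solution operator of (5.1) over time $h$ has norm at most $1/4$, for the norm $|\theta|+|s|$, from every point of $\mathcal A$. The surface $\mathcal M$ is invariant and $\Lambda$ is conserved on it. So, for small $\delta>0$,
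$$d(\Phi_h(z))\le\tfrac12d(z),\qquad|\Lambda(\Phi_h(z))-\Lambda(z)|\le Cd(z)\tag{5.3}$$
on the set $\mathcal N=\{\Lambda_1\le\Lambda\le\Lambda_2,\ d\le\delta\}$.

Use this $h$ in (2.5). Fix $z^0=(x^0/2,x^0/2)\in\mathcal A$ with $\Lambda(z^0)=(\Lambda_1+\Lambda_2)/2$. For $\delta'>0$ and an integer $m_0$, consider the event
$$|\zeta_{m_0}-z^0|\le\delta',\qquad\sum_{m\ge m_0}\varepsilon_{n_m}\le\delta'.\tag{5.4}$$
We claim that it has positive probability when $m_0$ is large. Prescribe the first $n_{m_0}$ pairs of actions to be ties $(i,i)$, with frequencies close to $x_i^0$. Whatever the rewards, each prescribed pair has positive conditional probability. Since $a_{ii}=1/2$, the law of large numbers for the rewards shows that the first condition has positive probability. Given $\mathcal F_{n_{m_0}}$, the second has probability at least $1/2$, by Lemma 2.1 and Markov's inequality.

On the event (5.4), as long as $\zeta_{m_0},\dots,\zeta_m$ lie in $\mathcal N$, the estimates (2.5) and (5.3) give
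$$\sum_{l=m_0}^{m+1}d(\zeta_l)\le C\delta',\qquad|\Lambda(\zeta_{m+1})-\Lambda(z^0)|\le C\delta',$$
with $C$ independent of $m$, $m_0$ and $\delta'$. If $\delta'$ is small, induction shows that $\zeta_m\in\mathcal N$ for all $m\ge m_0$. Moreover, $\sum_m d(\zeta_m)<\infty$, and $\Lambda(\zeta_m)$ converges to a limit in $[\Lambda_1,\Lambda_2]$.

By Lemma 2.1, the limit points of $(z_n)$ then form a nonempty forward-invariant subset of a single cycle. Such a subset is the whole cycle. $\square$

### 5.2. The adjusted replicator equation.

The dynamics of Maynard Smith (1982) consists of the first two equations of (2.3) with $S$ replaced by $x^\top Ay$. Under Assumption 2.1, the function (4.8) satisfies $\dot V=-\Gamma$ along it, where $\Gamma$ is (2.6) with the same replacement. An orbit on which $V$ is finite and constant therefore has $x^\top Ay\equiv v$ and is supported on $\mathcal I$ and $\mathcal J$. After a linear change of time, $(vx,(1-v)y)$ solves (2.1). Theorem 3.1 and LaSalle's invariance principle give the following result.

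**COROLLARY 5.1.** *If $\Psi(A)\ne0$, then every interior orbit of the adjusted replicator equation converges to the equilibrium.*
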